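\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}

\title{Real and $p$-adic geography of irreducible plane sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all equisingular strata of irreducible simple plane sextics that contain a real curve whose singular points are all real. We also show that each non-special stratum of total Milnor number at most $16$ contains, over any local field of characteristic zero, a curve whose singular points are all rational. This bound is sharp.
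\end{abstract}

\maketitle

\section{Introduction}

All fields below have characteristic zero, and all plane sextics are \emph{simple}, i.e., have $A$--$D$--$E$ singularities only. A curve over a field $k$ is called \emph{split} if each of its singular points is $k$-rational. (Nothing is required of the local branches.)

A.~Akyol and A.~Degtyarev \cite{AD} classified irreducible complex sextics up to equisingular deformation and found the strata that contain a real curve. We strengthen their theorem in two ways. First, we determine which strata contain a \emph{split} real curve (Theorems~\ref{th.real}, \ref{th.torus}, and~\ref{th.other}). Second, for non-special sextics of total Milnor number $\mu\le16$, we replace $\R$ with an arbitrary large field, e.g., $\Q_p$ or $\Q((t))$ (Theorem~\ref{th.large}).

It has been known since F.~Klein that the singular points of a real curve cannot always be made real. Curves with prescribed real singularities were constructed by E.~Shustin \cite{Shustin}, and I.~Itenberg and E.~Shustin \cite{IS} showed that a sextic has at most seven real cusps, against nine complex ones. The complex classification of sextics, due to J.~G.~Yang \cite{Yang}, I.~Shimada \cite{Shimada}, and \cite{AD}, rests on the theory of $K3$-surfaces, see \cite{Degtyarev}. Real representatives of the strata are obtained in \cite{AD} by perturbing real maximizing curves or by finding reflections in the transcendental lattice; the subject has recently been revisited by \c{C}.~G\"une\c{s} Akta\c{s} \cite{Aktas}. We borrow both tools. In many strata the curves of \cite{AD} are already split, but in others they have a pair of conjugate singular points, and one has to decide whether this can be avoided. We are not aware of a comparable existence theorem over $p$-adic fields. Here our starting point is the $K3$-surfaces of Picard rank $20$ over $\Q$, classified by N.~Elkies and M.~Sch\"utt \cite{Schutt}. The use of such surfaces as rational points of moduli spaces appears in \cite{Elkies}.

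Two of the new restrictions may be singled out. The set $2E_6+A_5$ is the only non-special one with $\mu\le17$ that is realized by real curves but not by split ones. Among sextics of torus type an obstruction appears already for $\mu=16$: such a curve cannot have six real cusps on a conic and a point of type $A_4$.

\subsection{Contents of the paper}
The theorems are stated in \S\ref{S.results}. In \S\ref{S.lattices} we study representations of small lattices by transcendental lattices. Curves over large fields are constructed in \S\ref{S.large}, and real curves are treated in \S\ref{S.real}.

\section{Principal results}\label{S.results}

\subsection{Notation}
Root lattices are negative definite; we identify them with their Dynkin graphs and write $+$ for their orthogonal sum. Subgraphs are always induced. The diagonal lattice with entries $m_1,\dots,m_r$ is $[m_1,\dots,m_r]$, and $U$ is the hyperbolic plane. For a lattice $N$, we denote by $N(m)$ the same group with the form multiplied by $m$, and $N_p:=N\otimes\Z_p$. The discriminant form is $\discr N$, see \cite{Nikulin}; its $p$-primary part is $\discr_pN$, and $\ell_p(N)$ is the minimal number of generators of this part.

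\subsection{Simple sextics}\label{s.sextics}
The following facts are found in \cite[\S4.1]{AD}. Let $X$ be the $K3$-surface resolving the double plane ramified at a sextic $D$, and let $\tau$ be the deck translation. The lattice $L:=H_2(X)$ contains $S_h:=S\oplus\Z h$, where $S$ is the \emph{set of singularities}, spanned by the exceptional curves, and $h^2=2$. One has $\mu=\rk S\le19$; if $\mu=19$, the curve is \emph{maximizing}. The embedding $S_h\subset L$ is the \emph{homological type} of $D$. We denote by $\tilde S_h$ the primitive hull of $S_h$, by $\K:=\tilde S_h/S_h$ the \emph{kernel}, and by $T:=S_h^\perp$ the \emph{transcendental lattice}. The latter has signature $(2,19-\mu)$. The homological type and the \emph{orientation} of the positive definite planes in $T\otimes\R$ determine $D$ up to equisingular deformation. Given $\tilde S_h$, any even lattice $T$ of this signature and any anti-isometry $\discr\tilde S_h\to\discr T$ arise from a sextic.

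A sextic is irreducible if and only if $|\K|$ is odd. The irreducible sextics with a given set $S$ form the strata $\M_*(S)$, where the subscript lists the invariant factors of $\K$. Thus, $\M_1$ consists of the \emph{non-special} sextics ($\K=0$; equivalently, $\pi_1(\PP^2\smallsetminus D)$ has no non-abelian dihedral quotients), and $\M_3$ consists of the \emph{$1$-torus} sextics. The other spaces are $\M_5$, $\M_7$, $\M_{3,3}$, and $\M_{3,3,3}$. The singular points in the support of $\K$ are called \emph{inner}; for $1$-torus sextics they are parenthesized. Any subgraph $S'\subset S$ gives rise to a homological type $S'_h\subset L$, called a \emph{perturbation}.

The main theorem of \cite[\S2.4]{AD} lists the sets $S$ with $\M_1(S)\ne\varnothing$. There are $2996$ sets with $\mu\le18$ and $110$ with $\mu=19$. The latter are given in \cite[Tables 1, 2]{AD}, together with the numbers $(r,c)$ of real curves and of pairs of conjugate curves, up to projective equivalence. The stratum $\M_1(S)$ contains a real curve unless $S$ is one of the $25$ maximizing sets with $r=0$ or one of the $13$ sets other than $2A_9$ in \cite[Table 4]{AD}. Among these, only $E_6+2A_5+A_1$ has $\mu\le17$. If $\mu\le18$ and $\M_1(S)$ contains a real curve, the stratum is connected unless $S=2A_9$. In this last case there are two components, each a perturbation of a real curve with $S=A_{19}$.

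\subsection{Statements}

\begin{theorem}[see \S\ref{s.obstructions} and \S\ref{s.existence}]\label{th.real}
Assume that $\M_1(S)$ contains a real curve. Then it contains a split real curve if and only if $S$ is not one of the $21$ sets in Table~\ref{tab.exceptions}. If this is the case and $\mu\le18$, there is such a curve in each component of $\M_1(S)$.
\end{theorem}

\begin{table}[ht]
\caption{Non-special sets with real curves, none of them split}\label{tab.exceptions}
\small
$\begin{array}{c|lll}
\hline
\mu=17&2E_6+A_5\\
\hline
\mu=18&3E_6&2E_6+A_6&2E_6+A_5+A_1\\
&D_6+2A_4+2A_2&D_5+A_4+A_3+3A_2&3A_4+3A_2\\
&2A_4+2A_3+2A_2&2A_4+A_3+3A_2+A_1\\
\hline
\mu=19&E_8+A_4+A_3+2A_2^*&E_7+2E_6^*&E_7+2A_4+2A_2^*\\
&2E_6^*+A_7&2E_6^*+A_6+A_1&D_{11}+A_4+2A_2^*\\
&D_9+2A_4^*+A_2&D_5+A_{10}+2A_2^*&D_5+A_6+A_4+2A_2^*\\
&A_{11}+2A_4^*&A_{10}+2A_4^*+A_1&A_7+2A_4+2A_2^*\\
\hline
\end{array}$
\end{table}

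Thus, exactly $3047$ of the $3106$ non-special sets are realized by split real curves. The asterisks in Table~\ref{tab.exceptions} are taken from \cite{AD}, where they mark conjugate points of maximizing curves. The set $2E_6+A_5+A_1$ is also mentioned in \cite[\S6.5]{AD}.

Following F.~Pop \cite{Pop}, a field $k$ is \emph{large} if each $k$-variety having a $k((t))$-point has a $k$-point. Examples are all local fields, $\Q((t))$, and the maximal algebraic extension of $\Q$ in which a given finite set of places splits completely.

\begin{theorem}[see \S\ref{s.proof.large}]\label{th.large}
If $\mu(S)\le16$ and $\M_1(S)\ne\varnothing$, then $\M_1(S)$ contains a split curve over each large field.
\end{theorem}

The bound is sharp: for $\mu=17$ the statement fails over $\R$. The last example of a large field above gives the following consequence.

\begin{corollary}
For $S$ as in Theorem~\ref{th.large} and any finite set of primes, $\M_1(S)$ contains a split curve over a totally real number field in which these primes split completely. \qed
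\end{corollary}

\subsection{Other irreducible sextics}

\begin{theorem}[see \S\ref{s.torus}]\label{th.torus}
A nonempty stratum $\M_3(S)$ contains a split real curve if and only if $S$ has no points of type $A_4$ or $D_5$ and is none of
\[
(2E_6+2A_2)+A_3,\qquad(E_6+4A_2)+A_3+A_1,\qquad(6A_2)+A_3+2A_1.
\]
\end{theorem}

\begin{theorem}[see \S\ref{s.other}]\label{th.other}
Each stratum of $\M_5$ and $\M_7$ contains a split real curve. There are no split real curves in $\M_{3,3}$ or $\M_{3,3,3}$.
\end{theorem}

The last assertion is essentially the bound of \cite{IS}; we prove it for completeness.

\subsection{Further generalizations}
The real problem is thus solved for all irreducible simple sextics. The arithmetical one is not: we do not determine the sets with $\mu\ge17$ that are realized by split curves over $\Q_p$, and we do not know whether Theorem~\ref{th.large} holds over $\Q$.

\section{Integral lattices}\label{S.lattices}

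\subsection{Local structure (see \cite{Nikulin})}\label{s.local}
Assume that $\K=0$, and denote by $\langle q\rangle$ a cyclic form whose generator has square $q\bmod2\Z$. Then $\discr T$ is the sum of $\langle\frac32\rangle$ and the following contributions of the components of $S$:
\[
A_n\colon\langle\tfrac n{n+1}\rangle,\qquad D_n,\ n\text{ odd}\colon\langle\tfrac n4\rangle,\qquad E_6\colon\langle\tfrac43\rangle,\qquad E_7\colon\langle\tfrac32\rangle,\qquad E_8\colon0.
\]
For $n$ even, $D_n$ contributes $(\Z/2)^2$, with nonzero elements of squares $1,\frac n4,\frac n4$. One has $\det T=(-1)^{19-\mu}\cdot2\,|\discr S|$. For any $\K$, put
\[
u_p:=\rk T-\ell_p(T)\ge0;
\]
this is the rank of the unimodular Jordan constituent of $T_p$.

Let $\K=0$. For $p$ odd, the rest of $T_p$ has one summand for each component of $S$ whose discriminant has $p$-torsion:
\begin{equation}\label{eq.summands}
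[-(n+1)]\ \text{ for }A_n,\qquad[3]\ \text{ for }E_6.
\end{equation}
The unimodular constituent is then determined by $\det T$.

For $p=2$, the unimodular constituent is a sum of copies of $U$ and $V:=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$; each of these lattices represents all elements of $2\Z_2^\times$. If $u_2=0$, then $T_2=N(2)$, where $N$ is a diagonal lattice having one entry of valuation $j-1$ for each cyclic summand $\Z/2^j$ of $\discr_2T$. At least one entry is a unit. The entries of valuation $2$ and $3$ come from the components $A_7$ and $A_{15}$, respectively.

\subsection{Representations}

\begin{lemma}\label{lem.global}
Let $F$ be a positive definite lattice of rank at most $2$, with primitive embeddings $F_p\to T_p$ for all $p$. Then $F$ embeds primitively into a lattice $T'$ in the genus of $T$, and at any finite set of primes this embedding can be made isomorphic to the given ones.
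\end{lemma}

\begin{proof}
By the Hasse--Minkowski theorem, we can assume that $F\subset T\otimes\Q$. Outside a finite set of primes, $F_p$ is a unimodular sublattice of $T_p$, and we let $T'_p:=T_p$. For each $p$ in this set, Witt's theorem gives an isometry $g_p$ of $T\otimes\Q_p$ taking the given embedding to the inclusion, and we let $T'_p:=g_p(T_p)$.
\end{proof}

\begin{lemma}\label{lem.dyadic}
Let $N$ be a diagonal $\Z_2$-lattice whose entries have valuations at most $2$, with $n_0\ge1$ units and at most one entry of valuation $2$.
\begin{enumerate}
\item If $\rk N\ge4$, then $N$ represents all units.
\item If $\rk N\ge5$, then $[1,2]$ embeds primitively into $N$; so does $[1,1]$ if $n_0\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to represent all odd residues modulo $8$, and we can assume that $\rk N=4$. If three entries have valuation $1$, two of them add up to $4\bmod8$; set these two aside. Otherwise, set aside the entry of valuation $2$ or, if there is none, one of the units. In each case, the part set aside represents $4\bmod8$. The remaining part contains either a unit and an entry of valuation $1$, or three units. Hence, it represents both odd residues modulo $4$.

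(2) By (1), we have $N=[1]\oplus N'$. If $n_0\ge2$, we choose the summand $[1]$ orthogonal to one of the basis vectors of unit square. Then, in all cases, each nonzero Jordan constituent of $N'$ is odd, so that $N'$ is diagonal. If $n_0\ge2$, the lattice $N'$ represents $1$ by (1). It remains to show that $N'$ always represents $2$. If $N'$ has three basis vectors $e_i$ of unit square, then $e_1+e_2$ and $e_2+e_3$ span $U$ or $V$, and we are done. Otherwise, $N'$ has an entry of valuation $1$. Doubling the basis vectors of unit square, we obtain a sublattice $N''(2)\subset N'$, and (1) applies to $N''$.
\end{proof}

For $d=4,8,11,43$, there is a unique positive definite even lattice $F^d$ of rank $2$ and determinant $d$. One has $F^4=[2,2]$ and $F^8=[2,4]$, whereas $F^{11}$ and $F^{43}$ represent $2$ and are isomorphic to $V$ over $\Z_2$.

\begin{lemma}\label{lem.binary}
Assume that $\K=0$, $\mu\le16$, $u_3\ge2$, and $S\ne4A_4,\ 2A_7+2A_1$. Then one of the four lattices $F^d$ embeds primitively into a lattice in the genus of $T$.
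\end{lemma}

\begin{proof}
We use Lemma~\ref{lem.global}. Since $\rk T\ge5$ and $\mu\le16$, we have $u_5\ge2$, $u_7\ge3$, and $u_p\ge4$ for $p\ge11$. At most one of $u_3$, $u_5$ equals $2$, since $\ell_3(S),\ell_5(S)\ge3$ would imply $\mu\ge18$.

Let $p$ be odd. If $p\mid d$, then $T_p$ has a summand $[2]\oplus U$, which contains $F^d_p$ primitively. If $p\nmid d$, an embedding always exists for $u_p\ge3$, and for $u_p=2$ it exists if the Legendre symbol $(\frac dp)$ has a certain prescribed value. Thus, we have at most one condition, at $p=3$ or $p=5$. For either prime, both values of the symbol are taken on the pair $\{11,43\}$, as well as on the pair $\{4,8\}$.

If $u_2>0$, we take $d\in\{11,43\}$ and need to show that $T_2\supset V$. We can assume that $T_2$ contains $U$, with the standard basis $e,f$. Due to the summand $\langle\frac32\rangle$, there is a vector $g\in U^\perp$ with $g^2=2\bmod4$. Then $e+f$ and $e+g$ span $V$.

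If $u_2=0$, we take $d\in\{4,8\}$. Here $\ell_2(S)=20-\mu\ge4$. Hence, $S$ has no $A_{15}$ and, as $S\ne2A_7+2A_1$, at most one $A_7$. Thus, Lemma~\ref{lem.dyadic} applies to the lattice $N$ with $T_2=N(2)$. If $n_0\ge2$, both values of $d$ are available. If $n_0=1$, then $S$ has four components of types $A_3$, $A_7$, or $D_{\rm odd}$, and the rest of $S$ has rank at most $4$. Then $u_3,u_5\ge3$, and we can take $d=8$.
\end{proof}

\section{Sextics over large fields}\label{S.large}

The non-special sextics with a given set $S$ and with ordered singular points form a constructible set defined over $\Q$. Hence, by the definition of a large field, it suffices to prove Theorem~\ref{th.large} over $\Q((t))$. Call $S$ \emph{good} if $\M_1(S)$ contains a split curve over this field. The empty set of singularities is good, and we assume that $S\ne0$.

\subsection{Deformations of $K3$-surfaces}

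\begin{lemma}\label{lem.K3}
Let $X$ be a $K3$-surface over $\Q$, and let $S_h\subset\Pic X_{\bar\Q}$ be a primitive sublattice. If the Galois group fixes $h$ and preserves each indecomposable summand of $S$, then $S$ is good.
\end{lemma}

\begin{proof}
Changing the sign, we can assume that $h$ is in the positive cone. There is a unique shortest element of the Weyl group of $\Pic X_{\bar\Q}$ taking $h$ to a nef class. Being unique, it commutes with the Galois action. Hence, we can assume $h$ nef.

The pair $(X,h)$ is a $\Q$-point of the smooth algebraic stack of quasi-polarized $K3$-surfaces of degree $2$, see \cite[\S2]{Maulik}. This point lifts to a smooth chart $B$, see \cite[Th\'eor\`eme 6.3]{LMB}; let $\mathcal X\to B$ be the corresponding family. Regard the Galois module $S_h$ as an \'etale sheaf, and let $Z\to B$ be the algebraic space of homomorphisms $S_h\to\Pic_{\mathcal X/B}$ taking $h$ to the quasi-polarization. The given inclusion is a $\Q$-point $z\in Z$. Over $\C$, the analytic germ of $Z$ at $z$ is the locus in $B$ where the period is orthogonal to $S$. By the local Torelli theorem, this germ is smooth and its very general point has Picard lattice $S_h$.

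Passing to a chart again, we can assume that $Z$ is a smooth connected $\Q$-variety with a rational point. The geometric generic fiber of the family over $Z$ has Picard lattice $S_h$. Sending local parameters at $z$ to algebraically independent elements of $t\Q[[t]]$, we embed $\Q(Z)$ into $\Q((t))$. Thus, we obtain a $K3$-surface $Y$ over $\Q((t))$ whose geometric Picard lattice is $S_h$, with $h$ nef and with the given Galois action.

Since $h\cdot v$ is even for all $v\in S_h$, the class $h$ has no fixed components. It maps $Y$ with degree $2$ onto a Severi--Brauer surface, and the branch curve is geometrically a non-special sextic with the set of singularities $S$. The Galois group preserves each summand of $S$, so that each singular point is rational. In particular, the Severi--Brauer surface has a rational point and is the plane.
\end{proof}

\subsection{Perturbations of maximizing sextics}
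The following sets have $(r,c)=(1,0)$ in \cite[Tables 1, 2]{AD}:
\begin{align*}
Q_1&:=E_8+E_6+A_3+A_2,&Q_2&:=E_6+D_{11}+A_2,&Q_3&:=D_7+A_6+A_4+A_2,\\
Q_4&:=A_{10}+A_4+A_3+A_2,&Q_5&:=D_{19},&Q_6&:=E_8+E_6+A_4+A_1.
\end{align*}

\begin{lemma}\label{lem.Q}
Each stratum $\M_1(Q_i)$ contains a split curve over $\Q$, and each subgraph of $Q_i$ is good.
\end{lemma}

\begin{proof}
Let $D\in\M_1(Q_i)$. The determinants of $T$ are $72$, $72$, $840$, $1320$, $8$, $60$. None of them is of the form $m^2$ or $3m^2$; hence, the only rotations of $T$ are $\pm1$. A projective automorphism of $D$ has, therefore, a lift to $X$ identical on $T$. This lift is identical on $\discr S$, hence on the Dynkin graph, hence on $L$, and so it is the identity. Thus, $D$ has no nontrivial automorphisms. Being unique up to projective equivalence, the pair $(\PP^2,D)$ descends to a Severi--Brauer surface and a curve over $\Q$. The singular points have pairwise distinct types. Hence they are rational, and the surface is the plane.

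Let $S'\subset Q_i$ be a subgraph. We claim that the germ of $D$ at each singular point has a deformation over $\Q[[t]]$ whose generic fiber is split and has the singularities prescribed by $S'$. A germ of type $A_n$ is $y^2=cx^{n+1}$, and we take $y^2=c\prod_j(x-jt)^{m_j}$. For $D_n$ with $n$ odd, $E_6$, and $E_8$, the germs are
\[
xy^2=cx^{n-1},\qquad y^3=cx^4,\qquad y^3=cx^5,
\]
and $c$ is removed by rescaling the coordinates; thus, these germs are unique over $\Q$. Consider the split Lie algebra of the same type, with a split Cartan subalgebra $\mathfrak h$. Brieskorn's subregular slice and Grothendieck's simultaneous resolution (see \cite{Slodowy}) are defined over $\Q$. They give a weighted homogeneous deformation $w^2=f_\eta(x,y)$, $\eta\in\mathfrak h$, in which the singularities of the fiber over $\eta$ are given by the roots vanishing at $\eta$. The weights define line bundles over $\Q$ on the resolution, and their degrees distinguish the exceptional curves. Hence, for rational $\eta$, all singular points are rational. We take $f_{t\eta}$ for an appropriate rational $\eta$.

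Plane curves of degree $d\ge5$ induce a simultaneous versal deformation of the singular points of any curve whose total Tjurina number is less than $4(d-1)$, see \cite{dPW}. Since $19<20$, our local deformations are induced by a sextic over $\Q[[t]]$. Its generic fiber is split and has the set of singularities $S'$. As a perturbation of $D$, it is irreducible and non-special.
\end{proof}

\subsection{Proof of Theorem~\ref{th.large}}\label{s.proof.large}
For $d=4,8,11,43$, there is a $K3$-surface $X^d$ over $\Q$ with transcendental lattice $F^d$ whose geometric Picard lattice is generated by divisors defined over $\Q$, see \cite{Schutt}. If $S$ is as in Lemma~\ref{lem.binary}, we glue $S_h$ to the lattice provided by the lemma and obtain a primitive embedding $S_h\subset(F^d)^\perp\subset L$. The lattice $(F^d)^\perp$ is indefinite of rank $20$, and its discriminant has at most two generators. Hence, it is unique in its genus \cite{Nikulin} and isomorphic to $\Pic X^d$. By Lemma~\ref{lem.K3}, the set $S$ is good.

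The set $2A_7+2A_1$ is a subgraph of $Q_5$. It remains to consider $4A_4$ and the sets with $u_3\le1$.

\subsubsection*{The set $4A_4$}
Let $f=0$ be a split curve over $\Q$ in $\M_1(Q_6)$, and let $X$ be the resolution of $w^2=cf$. Since $\tau$ acts nontrivially on the graph $E_6$, we can choose $c\in\Q^\times$ so that the Galois action on this graph is trivial. Then $\Pic X_{\bar\Q}=N\oplus A_4$, and the action on $N:=[2]\oplus E_8\oplus E_6\oplus A_1$ is trivial.

Let $W:=(A_2+A_1)(5)$. The forms $\discr_5W$ and $\discr3A_4$ have length $3$ and square determinant; hence, they are anti-isometric. Furthermore, $\discr_2W\cong\discr A_1$ and $\discr_3W\cong\discr E_6$. Gluing $[2]\oplus3A_4$ to $W$ along the $5$-primary parts, we obtain a lattice in the genus of $N$, which consists of one class \cite{Nikulin}. Thus, $[2]\oplus3A_4$ embeds primitively into $N$, and Lemma~\ref{lem.K3} applies to $4A_4$.

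\subsubsection*{The sets with $u_3\le1$}
Write $S=S_3+R$, where $S_3$ consists of the components of types $A_{3j-1}$ and $E_6$. These have \emph{weight} $j$ and $2$, respectively. For a non-special sextic, the total weight is at most $6$, and if it equals $6$, then $R=mA_1$, see \cite[\S2.4, \S2.5]{AD}. Besides,
\[
20-\mu\le\ell_3(S)\le21-\mu,\qquad\ell_2(S)\le20-\mu.
\]
In particular, $S_3$ has at least four components, and $\mu=16$ if there are exactly four. If $S_3=5A_2$ and $\mu=16$, then $T_3\cong[-3,-3,-3,-3,-3]$, and comparing the determinants gives $|\discr R|=2\bmod3$. The sets satisfying these conditions are listed in Table~\ref{tab.three}. With one exception, Lemma~\ref{lem.Q} applies.

\begin{table}[ht]
\caption{The sets $S_3+R$ with $\mu\le16$ and $u_3\le1$}\label{tab.three}
\small
$\begin{array}{llc}
\hline
S_3&R&\text{Subgraph of}\\
\hline
4A_2&E_8,\ E_7+A_1,\ D_7+A_1,\ A_7+A_1,\ A_6+2A_1,\ D_5+A_3&Q_1\\
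&D_5+3A_1,\ A_4+A_3+A_1,\ A_4+4A_1,\ 2A_3+2A_1&Q_1\\
&D_8,\ D_6+2A_1&Q_2\\
&D_4+A_4,\ D_4+A_3+A_1&Q_3\\
&2A_4&Q_4\\
&2D_4&\text{see below}\\
A_5+3A_2&D_5,\ A_4+A_1,\ A_3+2A_1&Q_1\\
&D_4+A_1&Q_3\\
E_6+3A_2&D_4,\ A_4,\ A_3+A_1,\ 4A_1&Q_1\\
5A_2&\text{subgraphs of }D_5+A_1,\ A_4+2A_1,\ A_3+3A_1&Q_1\\
2E_6+2A_2&0&Q_1\\
E_6+A_5+2A_2&A_1&Q_1\\
2A_5+2A_2&2A_1&Q_2\\
A_8+3A_2&2A_1&Q_2\\
E_6+4A_2&A_1,\ 2A_1&Q_1\\
A_5+4A_2&2A_1,\ 3A_1&Q_2\\
6A_2&2A_1,\ 3A_1&Q_1\\
\hline
\end{array}$
\end{table}

For $2D_4+4A_2$, consider the map $\PP^1\to\PP^1\times\PP^1$ given by
\[
z\mapsto\Bigl(\frac{z^2(z+1)}{5z-3},\ \frac{z^2(5z-9)}{3z+1}\Bigr).
\]
Both functions have critical points $0$, $1$, $-\frac35$, $\infty$. Their fibers through $z=0$ differ, so that the map is birational onto a curve of bidegree $(3,3)$. This curve has arithmetic genus $4$ and four singular branches. Hence, its singularities are four ordinary cusps, all rational. The projection from a general rational point of the quadric adds two rational ordinary triple points. The result is a split irreducible sextic over $\Q$. It is non-special, since $2D_4+4A_2$ does not occur in the other spaces $\M_*$. \qed

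\section{Real structures}\label{S.real}

\subsection{Admissible involutions}
Fix a homological type with $|\K|$ odd. An involution $a\in O(T)$ is \emph{admissible} if it reverses the orientation and its action on $\discr T$ is induced by a symmetry $s$ of the Dynkin graph preserving $\K$ and each component. The components on which $s$ is nontrivial are said to be \emph{flipped}. Unless a flipped component is $D_{\rm even}$, the symmetry acts on its discriminant by $-1$. If $a$ is admissible, so is $-a$, with $s$ replaced by $s\tau$. Each of the two eigenlattices $T^\pm$ of $a$ has exactly one positive square.

The next two statements are variants of those in \cite[\S6.1]{AD}.

\begin{proposition}\label{prop.real}
A homological type is realized by a split real sextic if and only if $T$ has an admissible involution.
\end{proposition}

\begin{proof}
A lift $c$ of the complex conjugation to $X$ acts by $h\mapsto-h$ and by $-s$ on $S$, where $s$ is the permutation of the exceptional curves. If the sextic is split, $-c_*|_T$ is admissible.

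Conversely, let $a$ be admissible. The symmetry $s^2$ can be nontrivial only on the components $D_4$, where it is detected by $\discr_2T$; hence, $s^2=1$. The maps $s$, $a$, and $h\mapsto h$ extend to an orientation reversing involution $g$ of $L$. In the proof of the existence theorem in \cite[\S6.1]{AD}, it is shown that $-g$ is induced by a lift of the complex conjugation for some real sextic of the given homological type. This sextic is split, since $s$ preserves each component.
\end{proof}

\begin{corollary}\label{cor.pert}
If there is an admissible involution flipping no component $D_{\rm even}$, then each perturbation is realized by a split real sextic.
\end{corollary}

\begin{proof}
The involution extends to $L$ so as to fix $h$ and act by $\pm1$ on each component of $S$. The extension acts by $\pm1$ on each component of any subgraph $S'$. Hence, its restriction to $(S'_h)^\perp$ is admissible.
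\end{proof}

If $\rk T\le3$, then, up to sign, an admissible involution is the reflection $t_x$ in a vector $x$ of positive square.

\begin{lemma}\label{lem.reflection}
Let $t_x$ be admissible, with $x$ primitive and $x^2=2n$, and let $p$ be an odd prime.
\begin{enumerate}
\item The group $(1-t_x)\discr T$ is cyclic of order $n$.
\item If $p\nmid n$, then $[2n]$ is a summand of the unimodular constituent of $T_p$.
\item If $p\mid n$ and $p\nmid|\K|$, then exactly one flipped component has $p$-torsion, and its summand \eqref{eq.summands} is isomorphic to $[2n]$ over $\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y$ in the dual lattice, $(1-t_x)y=(x\cdot y)x/n$, and $x\cdot y$ takes all integral values. This proves (1). The other statements follow from the eigenspace decomposition $T_p=\Z_px\oplus x^\perp$.
\end{proof}

\subsection{Proof of Theorem~\ref{th.real}: the restrictions}\label{s.obstructions}
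Assume that $a$ is admissible. We derive a contradiction for nine sets of singularities.

\subsubsection*{The set $2E_6+A_5$}
Here $\det T=108$ and $T_3\cong[1,3,3,3]$. The form $\discr_3T^-$ is the sum of the contributions of the $j$ flipped components. Since $T_3=T_3^+\oplus T_3^-$, it follows that $3^{-j}\det T^-=1\bmod3$. On the other hand, $a$ is identical on $\discr_2T$. The dual of $T^-$ is the image of the dual of $T$ under $\frac12(1-a)$; hence, $\discr_2T^-\cong(\Z/2)^e$ for some $e$. As $T^-$ is even, $e=m\bmod2$, where $m:=\rk T^-$. Then
\[
3^{-j}\det T^-=(-1)^{m-1}2^e=-1\bmod3,
\]
a contradiction.

\subsubsection*{Five sets with $\mu=18$}
Let $S$ be one of the five sets with $\mu=18$ and without $E_6$ in Table~\ref{tab.exceptions}. We can assume that $a=t_x$. By Lemma~\ref{lem.reflection}(1), we have $x^2=2n$ with $n=2^\alpha3^\beta5^\gamma$ and $\alpha,\beta,\gamma\in\{0,1\}$.

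In all five cases, $T_3$ is $[1,-3,-3]$ or $[-3,-3,-3]$. Hence, $2n=1\bmod3$ if $\beta=0$, and $2n/3=-1\bmod3$ if $\beta=1$. Either way, $\alpha+\beta+\gamma$ is odd.

Unless $S=D_5+A_4+A_3+3A_2$, the lattice $T_5$ is $[2,5,5]$ or $[5,5,5]$. Hence, $2n$ is not a square modulo $5$ if $\gamma=0$, and $2n/5$ is a square if $\gamma=1$. Either way, $\alpha+\beta+\gamma$ is even, a contradiction.

If $S=D_5+A_4+A_3+3A_2$, the same argument excludes $\gamma=1$. Since $u_3=0$, we have $\beta=1$; hence, $x^2=6$. The group $\discr T$ is $\Z/6\oplus\Z/12\oplus\Z/60$, so that $T=\Z x\oplus W(12)$ with $\det W=-5$. The lattice $W$ is odd, as $\discr T$ has an element of square $\frac34$. The only such lattice is $[1,-5]$. Thus, $T=[6,12,-60]$. This contradicts \eqref{eq.summands}, since $12$ is not a square modulo $5$.

\subsubsection*{Three sets with $\mu=19$}
Let $S$ be $A_{11}+2A_4$, $A_{10}+2A_4+A_1$, or $D_5+A_{10}+2A_2$. Both $a$ and $-a$ are reflections, and we can assume that $a=t_x$ does not flip $A_{11}$ or $A_{10}$. In the first two cases, $u_5=0$; hence, $x^2=10$, contrary to Lemma~\ref{lem.reflection}(3). In the last case, $u_2=u_3=0$, and the lemma gives $x^2=6$. Then $T=[6,132]$, contrary to \eqref{eq.summands} for $p=11$.

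\smallskip
Each of the other twelve sets in Table~\ref{tab.exceptions} has no components $D_{\rm even}$ and contains one of the subgraphs
\[
2E_6+A_5,\qquad D_6+2A_4+2A_2,\qquad D_5+A_4+A_3+3A_2,\qquad3A_4+3A_2.
\]
Hence, it is excluded by Corollary~\ref{cor.pert}.

\subsection{End of the proof of Theorem~\ref{th.real}}\label{s.existence}
Let $S$ be realized by a real non-special sextic, and assume that $S$ is not in Table~\ref{tab.exceptions}. If $\mu\le16$, we apply Theorem~\ref{th.large}. If the singular points have pairwise distinct types, any real curve is split.

For the sets in Table~\ref{tab.lattices}, we exhibit a lattice $T$ with the discriminant form prescribed by \S\ref{s.local}. The involution $a$ is the reflection in the first basis vector or, in the two rows marked with $\dagger$, the transposition of the first two basis vectors. For an appropriate identification of the discriminants, $a$ is induced by flipping one component of each type shown in the last column. Hence, it is admissible.

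\begin{table}[ht]
\caption{Admissible involutions}\label{tab.lattices}
\small
$\begin{array}{lll}
\hline
S&T&\text{Flipped}\\
\hline
E_8+E_7+2A_2&[6,6]&A_2\\
E_8+A_7+2A_2&[6,24]&A_2\\
E_8+A_6+2A_2+A_1&[6,42]&A_2\\
A_{10}+A_4+2A_2+A_1&[6,330]&A_2\\
2E_6+A_4+A_3&[12,30]&E_6,A_3\\
E_6+D_5+2A_4&[20,30]&D_5,A_4\\
D_5+A_6+2A_4&[20,70]&D_5,A_4\\
E_6+A_5+2A_4&[30,30]&E_6,A_4\\
A_6+A_5+2A_4&[30,70]&A_5,A_4\\
2A_6+A_4+A_2+A_1&[42,70]&A_6,A_2\\
\hline
2E_7+A_4&[2]\oplus\left(\begin{smallmatrix}4&2\\2&-4\end{smallmatrix}\right)&\text{none}\\
2D_9&[2,4,-4]&\text{none}\\
2D_7+2A_2&[6,4,-12]&A_2\\
E_7+2A_4+A_3&[4,10,-10]&A_3\\
\hline
D_4+A_{10}+2A_2&[2,66,-6]&\text{none}\\
D_8+A_4+3A_2&[6,6,-30]&A_2\\
2E_6+D_6&[6,6,-2]^\dagger&E_6,D_6\\
D_4+3A_4+A_2&[10,10,-30]^\dagger&D_4,A_4\\
\hline
\end{array}$
\end{table}

\subsubsection*{The case $\mu=19$}
By \cite[Tables 1, 2]{AD}, the sets with a repeated type that we need to consider are those in the first block of Table~\ref{tab.lattices} and the two sets containing $2E_8$. For the latter, the involution given by a real structure is admissible, as $\discr E_8=0$. Maximizing non-special sextics have no points $D_{\rm even}$. Hence, Corollary~\ref{cor.pert} applies to all maximizing sets with $r>0$ that are not in Table~\ref{tab.exceptions}.

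\begin{remark}
The sets $A_6+A_5+2A_4$ and $2A_6+A_4+A_2+A_1$ carry an asterisk in \cite[Table 2]{AD}. The lattices above show that each of them is nevertheless realized by a split real curve.
\end{remark}

\subsubsection*{The case $\mu=17$}
Here $\ell_2(S)\le3$. If $\ell_5(S)\ge3$, then $S$ is $A_9+2A_4\subset A_{19}$ or $3A_4+R$, where $R$ is a subgraph of $A_5+A_1$, $D_5+A_1$, or $A_6$. Accordingly, $3A_4+R$ is a subgraph of $E_6+A_5+2A_4$, $E_6+D_5+2A_4$, or $A_6+A_5+2A_4$. If $u_2=0$ and $S$ contains a component $A_{15}$ or two components $A_7$, then $S$ is $A_{15}+2A_1$, $2A_7+A_3$, or $2A_7+A_2+A_1$. These are subgraphs of $A_{19}$ or $A_{16}+A_2+A_1$. In all these cases, Corollary~\ref{cor.pert} applies.

For any other set, $u_p\ge2$ for $p\ge5$. Hence, by \S\ref{s.local} and Lemma~\ref{lem.dyadic}(1), the lattice $T_p$ represents both $2$ and $6$ for each $p\ne3$. If $u_3\ge2$, then, by Lemma~\ref{lem.global}, we can assume that $T$ has a vector $x$ of square $2$. The reflection $t_x$ is identical on $\discr T$ and, hence, admissible. If $S$ has a component $A_2$, we can assume instead that $T$ has a vector $x$ of square $6$ generating the corresponding summand $[-3]\cong[6]$ of $T_3$. Then $t_x$ preserves $T$ and flips this component only. The remaining sets have $\ell_3(S)\ge3$ and no components $A_2$. They are $2E_6+A_5$ and $E_6+2A_5+A_1$, both excluded by the hypotheses.

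\subsubsection*{The case $\mu=18$}
Assume that $S$ has a repeated type. According to \cite[\S6.2]{AD}, either $S$ is in the second block of Table~\ref{tab.lattices}, or it is obtained from a maximizing set with $r>0$ by removing a vertex that does not belong to the pair marked with an asterisk. In view of Corollary~\ref{cor.pert}, we only need to examine the twelve maximizing sets in Table~\ref{tab.exceptions}. Order the results of removing one vertex as follows, with $A_0=0$, $D_3=A_3$, and $D_2=2A_1$:
\begin{align*}
A_n\colon\ &A_{n-1-i}+A_i,\quad0\le i\le(n-1)/2;\\
D_n\colon\ &A_{n-1},\text{ followed by }D_{n-1-i}+A_i,\quad0\le i\le n-3;\\
E_7\colon\ &E_6,\ D_6,\ A_6,\ A_5+A_1,\ D_5+A_1,\ A_4+A_2,\ A_3+A_2+A_1;\\
E_8\colon\ &E_7,\ D_7,\ A_7,\ E_6+A_1,\ A_6+A_1,\ D_5+A_2,\ A_4+A_3,\ A_4+A_2+A_1.
\end{align*}
Table~\ref{tab.cover} has one entry for each set obtained, in this order. The sign $\times$ means that the set is in Table~\ref{tab.exceptions}, and $\circ$ means that it is in the third block of Table~\ref{tab.lattices}. A number means that it is a subgraph of the corresponding set below, to which Corollary~\ref{cor.pert} applies:
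{\small
\[
\begin{array}{rlrlrl}
1&E_8+E_7+2A_2&11&2E_6+A_4+A_3&21&D_7+A_6+A_4+A_2\\
2&E_8+E_6+D_5&12&E_6+D_{11}+A_2&22&A_{13}+A_4+A_2\\
3&E_8+D_7+A_4&13&E_6+D_9+A_4&23&A_{12}+A_4+A_3\\
4&E_8+D_5+A_4+A_2&14&E_6+D_5+A_8&24&A_{10}+A_5+A_4\\
5&E_8+A_9+A_2&15&E_6+D_5+2A_4&25&A_{10}+A_4+2A_2+A_1\\
6&E_8+A_7+2A_2&16&E_6+A_9+A_4&26&A_8+A_6+A_4+A_1\\
7&E_8+A_6+A_4+A_1&17&E_6+A_8+A_4+A_1&27&A_7+A_6+A_4+A_2\\
8&E_8+A_6+A_3+A_2&18&E_6+A_5+2A_4&28&A_6+A_5+2A_4\\
9&E_8+A_6+2A_2+A_1&19&D_{13}+A_4+A_2\\
10&E_8+A_5+A_4+A_2&20&D_{11}+A_6+A_2
\end{array}
\]}

\begin{table}[ht]
\caption{Removing one vertex}\label{tab.cover}
\small
$\begin{array}{ll}
\hline
E_8+A_4+A_3+2A_2^*&E_8\colon1,21,6,11,9,\times,\times,\times;\quad A_4\colon6,9;\quad A_3\colon6,9\\
E_7+2E_6^*&E_7\colon\times,\circ,\times,\times,2,11,11\\
E_7+2A_4+2A_2^*&E_7\colon18,\times,28,18,15,\times,\times;\quad A_4\colon1,1\\
2E_6^*+A_7&A_7\colon\times,\times,11,11\\
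2E_6^*+A_6+A_1&A_6\colon\times,11,11;\quad A_1\colon\times\\
D_{11}+A_4+2A_2^*&D_{11}\colon25,19,13,\circ,21,\times,10,21,6,17;\quad A_4\colon20,12\\
D_9+2A_4^*+A_2&D_9\colon22,19,3,\times,4,\circ,10,7;\quad A_2\colon13\\
D_5+A_{10}+2A_2^*&D_5\colon25,\circ,25,25;\quad A_{10}\colon5,14,6,8,10\\
D_5+A_6+A_4+2A_2^*&D_5\colon28,21,9,9;\quad A_6\colon10,15,\times;\quad A_4\colon8,9\\
A_{11}+2A_4^*&A_{11}\colon24,16,22,23,28,24\\
A_{10}+2A_4^*+A_1&A_{10}\colon16,26,27,26,18;\quad A_1\colon24\\
A_7+2A_4+2A_2^*&A_7\colon28,18,\times,\times;\quad A_4\colon6,6\\
\hline
\end{array}$
\end{table}

This proves the existence. For the last assertion of the theorem, only $2A_9$ needs attention, and Corollary~\ref{cor.pert} applies to both its components, see \S\ref{s.sextics}. \qed

\subsection{Proof of Theorem~\ref{th.torus}}\label{s.torus}
By \cite[\S2.4]{AD}, each $1$-torus sextic is a perturbation of a maximizing one, and the maximizing sets are
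\begin{equation}\label{eq.nine}
\begin{gathered}
(3E_6)+A_1,\quad(2E_6+A_5)+A_2,\quad(2A_8)+A_3,\\
(E_6+A_{11})+A_2,\quad(A_{17})+A_2,\quad(E_6+A_8+A_2)+R,\quad(A_{14}+A_2)+R,
\end{gathered}
\end{equation}
where $R=A_3$ or $A_2+A_1$, and
\begin{equation}\label{eq.six}
\begin{gathered}
(2E_6+2A_2)+A_3,\quad(E_6+A_5+2A_2)+A_4,\quad(A_8+A_5+A_2)+A_4,\\
(A_{11}+2A_2)+A_4,\quad(A_8+3A_2)+A_4+A_1,\quad(A_8+3A_2)+D_5.
\end{gathered}
\end{equation}
A perturbation stays in $\M_3$ when it preserves the weight of each inner point. Thus, $A_{3j-1}$ breaks into points of the same series, and $E_6$ becomes $A_5$, $2A_2+A_1$, or $2A_2$.

Each set excluded in the theorem has no components $D_{\rm even}$ and can be perturbed to $(6A_2)+A_3+2A_1$ or $(6A_2)+A_4$. Assume that one of these two sets has an admissible involution $a$. Since $s$ preserves $\K$, it flips all six cusps or none of them. Replacing $a$ with $-a$ if necessary, we can assume that $a$ is identical on $\discr_3T$. Then $T_3^-$ is unimodular, and $1\le\rk T^-\le u_3$. As $\ell_3(T)=4$, this excludes the first set, for which $u_3=0$.

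For the second set, $u_3=1$ and $a=t_x$. The form $\discr_3T$ is obtained from $6\langle\frac23\rangle$ by removing a hyperbolic plane. Hence, $T_3=[u]\oplus M(3)$ with $\det M=-1$. Since $\det T=-810$, we have $u=1\bmod3$. By Lemma~\ref{lem.reflection}(1), the square $x^2$ is $2$ or $10$. The former contradicts part (2) of the lemma for $p=3$, and the latter contradicts part (3) for $p=5$.

We turn to the existence. All sets \eqref{eq.nine} are realized by real curves, see \cite[Table 3]{AD}. Only the first three have repeated types. In these three cases, the points of the repeated type affect only the inner part of $\discr_3T$, which is cyclic, of order $3$, $3$, and $9$, respectively. An involution acts on this part by $\pm1$, and $-1$ is induced by flipping all inner points. Hence, the involution given by the real structure is admissible. For the set $(A_8+3A_2)+D_4$, one has $\discr_3T\cong\langle\frac29\rangle\oplus\langle\frac43\rangle$, and we can take $T=[2,18,-6]$. The reflection in the first basis vector is admissible and flips nothing.

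By Corollary~\ref{cor.pert}, it remains to show that each perturbation of \eqref{eq.six} allowed by the theorem is a perturbation of one of these ten sets. A point $A_4$ must be perturbed to a subgraph of $A_3$ or $A_2+A_1$, and $D_5$ must be perturbed to a subgraph of $D_4$, $A_3+A_1$, or $A_2+2A_1$. Now, $(E_6+A_5+2A_2)$, $(A_8+A_5+A_2)$, and $(A_8+3A_2)+A_1$ are perturbations of $(E_6+A_8+A_2)$, and $(A_{11}+2A_2)$ is a perturbation of $(A_{14}+A_2)$. This settles the last five sets \eqref{eq.six}. An allowed perturbation of the first one factors through
\[
(E_6+A_5+2A_2)+A_3,\qquad(2E_6+2A_2)+A_2,\qquad\text{or}\qquad(2E_6+2A_2)+2A_1.
\]
These are perturbations of $(E_6+A_8+A_2)+A_3$, $(2E_6+A_5)+A_2$, and $(3E_6)+A_1$, respectively. \qed

\subsection{Proof of Theorem~\ref{th.other}}\label{s.other}
By \cite[\S2.5]{AD}, the strata of $\M_5$ and $\M_7$ are connected, contain real curves, and are perturbations of those with
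\[
S=A_9+2A_4+A_2,\qquad3A_6+A_1,\qquad2A_9,\qquad4A_4+2A_1.
\]
In the first two cases, $\discr_5T$ and $\discr_7T$, respectively, are cyclic, and the involution given by a real structure is admissible, as in \S\ref{s.torus}. In the last two cases, we can take $T=[2,2,-2]$ and $T=[2,10,-10]$, respectively, and use the reflection in the first basis vector. Corollary~\ref{cor.pert} gives the first assertion.

Each sextic in $\M_{3,3}$ or $\M_{3,3,3}$ has no points $D_{\rm even}$ and can be perturbed to $8A_2$, see \cite[\S2.5]{AD}. For this set, $\K\cong(\Z/3)^2$. Each nonzero element of $\K$ is supported by six cusps, since an element supported by three would give an extra root; it follows that all eight cusps are inner. As no two such elements have disjoint supports, a symmetry preserving $\K$ and each cusp acts on $\K$ by $\pm1$, and so flips all cusps or none. As in \S\ref{s.torus}, we have $u_3=1$, and an admissible involution is $\pm t_x$ with $x^2=2$. This time, two hyperbolic planes are removed: $T_3=[u]\oplus M(3)$ with $\det M=1$. Since $\det T=-162$, we have $u=1\bmod3$, contrary to Lemma~\ref{lem.reflection}(2). \qed

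\end{document}
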